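\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}

\title[A short proof of the 1-2-3 bound for hypergraphs]
{A Short Proof of the Kalkowski--Karo\'nski--Pfender Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weight the edges of a hypergraph, and color each vertex by the total weight of the edges through it. Kalkowski, Karo\'nski and Pfender proved that the weights $1,2,\ldots,\max\{5,r+1\}$ suffice to avoid monochromatic edges, provided that all edges have size at most $r$ and no edge consists of twins. We give a short, elementary and self-contained proof of this theorem by a single induction on the number of vertices.
\end{abstract}

\maketitle

\section{Introduction and Notation}
The degrees of a graph are often poor at telling its vertices apart, and in a regular graph they are of no use at all. One can do better by putting weights on the edges and adding them up at each vertex. How large must the weights be? If all the sums are to be distinct, the answer is the irregularity strength of~\cite{CJLORS}. Karo\'nski, {\L}uczak and Thomason~\cite{KLT} asked only for distinct sums at adjacent vertices, and their 1-2-3-Conjecture predicted that three weights are then enough. Building on an idea of Kalkowski~\cite{K}, Kalkowski, Karo\'nski and Pfender~\cite{KKP} succeeded with five.

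\begin{theorem}\label{graphs}
The edges of a graph with no isolated edge can be weighted from $\{1,2,3,4,5\}$ so that adjacent vertices receive different sums.
\end{theorem}

The conjecture itself was later proved by Keusch~\cite{Keu}.

The same problem can be posed for a hypergraph $H$. Given a weighting $\rho$ of $E(H)$, the {\em weight} of a vertex $v$ is $\rho(v)=\sum_{e\ni v}\rho(e)$. An edge is {\em monochromatic} if all its vertices have the same weight, and $\rho$ is {\em vertex-coloring} if there is no such edge. An edge {\em splits} two vertices if it contains exactly one of them. Two distinct vertices split by no edge are {\em twins}, and a {\em twin set} is a set of pairwise twins; this includes all sets of size at most $1$. An edge which is a twin set is monochromatic under every weighting. Kalkowski, Karo\'nski and Pfender~\cite{KKP2} showed that if there is no such edge, and all edges have size at most $r$, then the weights $1,\ldots,\max\{5,r+1\}$ suffice. This result, Theorem~\ref{main} below, contains Theorem~\ref{graphs}. Very recently, Koutsoutis and Koutsoutis~\cite[Theorem~3.3]{KK} obtained a sharper list version.

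\begin{theorem}\label{lists}
Let $H$ be a hypergraph without multiple edges in which no edge is a twin set. If each edge $e$ has a list of $|e|+1$ real numbers, then a vertex-coloring weighting can be chosen from the lists.
\end{theorem}

Their proof uses the Combinatorial Nullstellensatz~\cite{A} and Saxton's permanent conjecture~\cite{S}. The latter carries most of the difficulty. It was proved by Wu and Yang~\cite{WY} with differential forms on hyperplane arrangements; see their paper for references to other recent proofs.

The proof in~\cite{KKP2} is elementary, but it has several stages. After some reductions, it builds a vertex ordering with a prescribed end, and breaks the hypergraph in two if this construction gets stuck. It then runs the algorithm of~\cite{KKP} on an auxiliary graph defined by the ordering, and finally repairs the last vertices.

We replace these stages by one induction, in which edges of size $1$ are allowed and a vertex in such an edge has two possible weights reserved for it. This inductive statement is the new ingredient. It makes the ordering, the auxiliary graph, the decomposition and the bookkeeping of the algorithm unnecessary, and leaves three short cases. The tools used in these cases are due to Kalkowski, Karo\'nski and Pfender. The sets $\{w,w+2\}$ and the argument in Case~2 are from~\cite{KKP}, and Case~1 is a simpler form of the count made there. Vertex deletion, the greedy step in Case~3 and the choice of the edge $h$ are from~\cite{KKP2}, although we finish that case more directly.

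All hypergraphs are finite, and may have multiple edges and empty edges. An edge $\{v\}$ is a {\em loop} at $v$. Distinct vertices $u$ and $v$ are {\em neighbors} if $\{u,v\}$ is itself an edge. For $X\subseteq V(H)$, the hypergraph $H-X$ has vertex set $V(H)\setminus X$ and one edge $e\setminus X$ for each $e\in E(H)$. No edge is discarded and no two edges are merged. Thus we may identify the weightings of $H$ with those of $H-X$, and a vertex outside $X$ has the same weight in both. For the same reason, if $H$ has no twins, then neither has $H-X$.

Section~\ref{lower} recalls why $r+1$ weights can be needed, and Section~\ref{upper} contains the proof. We close with some remarks and a question.

\section{Lower Bounds}\label{lower}
The following example is from~\cite{KKP2}. Let $r\ge 3$, and take as vertices the ordered pairs $(i,j)$ of distinct elements of $\{1,\ldots,r+1\}$. The edges are the sets $S_i=\{(i,j):j\ne i\}$ of size $r$ and the sets $\{(i,j),(j,i)\}$. There are no twins. The edge $\{(i,j),(j,i)\}$ is monochromatic exactly when $\rho(S_i)=\rho(S_j)$, so every vertex-coloring weighting uses at least $r+1$ different weights.

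Here the edges of size $2$ form a perfect matching. This is also the only situation in which a step of our induction may introduce a weight larger than~$5$.

\section{Upper Bounds}\label{upper}
We now prove the main theorem of~\cite{KKP2}. By the example above, it is sharp for $r\ge4$.

\begin{theorem}\label{main}
Let $r\ge 2$, and let $H$ be a hypergraph in which every edge has size at most $r$ and no edge is a twin set. Then $H$ has a vertex-coloring weighting $\rho:E(H)\to\{1,2,\ldots,\max\{5,r+1\}\}$.
\end{theorem}

\begin{proof}
Let $k=\max\{5,r+1\}$. Call an integer {\em low} if it is $0$ or $1$ modulo $4$, and {\em high} otherwise. A {\em block} is a set $\{w,w+2\}$ with $w$ low. The blocks partition the integers. We prove the following statement, in which loops and empty edges are allowed.

\medskip
{\em
If $H$ has no twins and all its edges have size at most $r$, then there are a weighting $\rho:E(H)\to\{1,\ldots,k\}$ and sets $W(v)$, $v\in V(H)$, such that
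\begin{itemize}
\item[(a)] every edge of size at most $1$ has weight $3$;
\item[(b)] if $v$ has a loop, then $W(v)$ is a block contained in $[\rho(v)-2,\rho(v)+2]$, and otherwise $W(v)=\{\rho(v)\}$;
\item[(c)] every edge of size at least $2$ contains vertices $u,v$ with $W(u)\cap W(v)=\emptyset$.
\end{itemize}
}
\medskip

To deduce the theorem, delete all but one vertex from each maximal twin set. No twins remain, and every edge keeps at least two vertices. So there are no loops, and (b) and (c) say that no edge is monochromatic.

We use induction on $|V(H)|$. If there are no vertices, give every edge weight~$3$. Otherwise, we first describe a step that works for any nonempty $X\subseteq V(H)$. Take $\rho$ and $W$ for $H-X$ by induction, and view $\rho$ as a weighting of $H$. Call an edge {\em open} if it has size at least $2$ in $H$ and at most $1$ in $H-X$.

For each vertex $u\notin X$ that lies in an open edge, select one such edge $e_u$. In $H-X$ this is a loop at $u$ of weight $3$. By (b), there are two weights for $e_u$ in $\{1,\ldots,5\}$, differing by $2$, which put $\rho(u)$ in the block $W(u)$. The choice affects no other vertex outside $X$. Give each $e_u$ the smaller weight, so that $\rho(u)$ is low. To {\em raise} $u$ is to switch $e_u$ to the larger weight.

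We will complete the weighting by raising vertices and by reweighting open edges contained in $X$. At the end we set $W(v)=\{\rho(v)\}$ for all $v$ without a loop in $H$. Only open edges change their weights, so (a) holds. A vertex $u\notin X$ in an open edge keeps $\rho(u)\in W(u)$, and any other vertex outside $X$ has the same weight and loops as it had in $H-X$. Hence, outside $X$, condition (b) holds and the sets $W(v)$ can only shrink. So it remains to ensure (c) for the open edges, and (b) for the vertices of $X$ with a loop.

\medskip\noindent
{\bf Case 1.} {\em Some vertex $x$ has a loop.}

Take $X=\{x\}$. The open edges join $x$ to its $d\ge0$ neighbors. Let $a$ be the current weight of $x$. The blocks of the neighbors cover at most $2d$ integers, so they miss one of $a,a+1,\ldots,a+2d$. Let $W(x)$ be the block containing this integer. It is disjoint from the blocks of the neighbors, which gives (c). Its midpoint lies in $[a-1,a+2d+1]$, and so is within $1$ of $a+2j$ for some $j\in\{0,\ldots,d\}$. Raising $j$ neighbors gives (b).

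\medskip
From now on $H$ has no loops, so (c) only asks that the edge in question is not monochromatic.

\medskip\noindent
{\bf Case 2.} {\em Some vertex $x$ has $d\ne1$ neighbors.}

Take $X=\{x\}$ again. We are done unless $x$ has the same weight as some neighbor, in which case $d\ge2$ and $\rho(x)$ is low. If there is a neighbor $u$ with $\rho(u)\ne\rho(x)$, raise it. Then $\rho(x)$ and $\rho(u)$ are high and still different, while the weights of the other neighbors are low. If there is no such $u$, raise all neighbors. Each of them gains $2$, while $x$ gains $2d>2$.

\medskip\noindent
{\bf Case 3.} {\em Every vertex has exactly one neighbor.}

Now $V(H)$ is partitioned into {\em pairs} of neighbors. An edge $e$ splits at most $r$ pairs. If all other edge weights are fixed, each of these pairs is monochromatic for at most one value of $\rho(e)$. As $k>r$,
\begin{equation}\tag{$*$}
\text{we can reweight $e$ so that no pair split by $e$ is monochromatic.}
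\end{equation}

If every nonempty edge contains a pair, no induction is needed. Start with all weights equal to $3$, and apply $(*)$ to each nonempty edge in turn. Every pair is split by some edge, as there are no twins. After the last such edge is treated, the two weights in the pair differ, and their difference does not change again. So no nonempty edge is monochromatic.

Otherwise, let $h=\{x_1,\ldots,x_t\}$ be a smallest nonempty edge containing no pair, so $t\ge3$. Let $y_i\notin h$ be the neighbor of $x_i$. Take $X=h\cup\{y_1\}$, and select $e_{y_2}=\{x_2,y_2\}$. We make three moves.
\begin{enumerate}
\item Apply $(*)$ to $h$, so that $\rho(x_i)\ne\rho(y_i)$ for all $i$.
\item If $\rho(x_2)=\rho(x_3)$, raise $y_2$.
\item Reweight the edge $\{x_1,y_1\}$ so that neither $\rho(x_1)$ nor $\rho(y_1)$ lies in $\{\rho(x_2),\rho(x_3)\}$. This excludes at most $4$ of the $k\ge5$ weights.
\end{enumerate}
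The last two moves preserve every difference $\rho(x_i)-\rho(y_i)$. Thus no pair meeting $X$ is monochromatic, and $x_1,y_1,x_2,x_3$ have four different weights.

Let $e$ be an open edge, so $e$ has at most one vertex outside $X$. If $e$ contains a pair, then this pair meets $X$. If not, then $|e|\ge t$ by the choice of $h$. Hence $e$ has at least $t-1$ vertices in $X$, of which at most $t-3$ are among $x_4,\ldots,x_t$, and so $e$ contains two of $x_1,y_1,x_2,x_3$. In either case $e$ is not monochromatic.
\end{proof}

\section{Conclusion and Open Questions}
Weights above $5$ enter only through $(*)$, where one of $1,\ldots,|e|+1$ is always available. So the proof gives $\rho(e)\le\max\{5,|e|+1\}$ for every edge $e$. It also finds the weighting in polynomial time, since each step makes at most one recursive call.

Five weights are used in two places: to reach both elements of a block from a loop of weight $3$, and in the last move of Case~3. Theorem~\ref{lists} shows that the constant $5$ belongs to the method and not to the problem. It would be good to see this without permanents.

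\begin{question}
Is there a comparably short combinatorial proof of Theorem~\ref{main} with the weights $1,\ldots,r+1$ when $r=3$, or even when $r=2$?
\end{question}

\end{document}
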